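\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Reduced Forms: Short Proofs of Feasibility,\\ Extremality, and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the feasibility, extremality, and optimality theorems of Andreyanov, Krasikov, and Suzdaltsev for auctions with heterogeneous bidders.
Their extremality condition says that the highest product of a bidder's quantile and winning probability is uniformly distributed, apart from an atom at zero.
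This property survives limits and holds for Myerson's ironed auctions with ties broken by priority.
Milman's theorem then passes it to every extreme point, with no perturbation argument.
Feasibility reduces to a comparison of areas above a hyperbola.
The same comparison certifies the optimal auction type by type, with no optimal control.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An auction specifies who receives a good at every profile of types.
Expected revenue usually depends on much less, namely on the probability with which each type of each bidder wins.
When revenue is linear in these probabilities, the best auction is that of \citet{myerson}.
Linearity fails when bidders invest before bidding \citep{gmsz21} or depart from expected utility \citep{gmsz22}, and the designer must then understand the attainable winning probabilities as a set.

\citet{aks}, henceforth AKS, describe this set for any number of heterogeneous bidders.
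Their analysis has three parts.

\textit{Feasibility.}
Border's inequalities, which are indexed by the points of a cube, need to be checked only on one \emph{principal curve}.

\textit{Extremality.}
A feasible reduced form is an extreme point exactly when all inequalities on that curve bind, and exactly when it comes from awarding the good to the highest positive score.

\textit{Optimality.}
In regular environments without exclusion, the unique optimum equalizes marginal revenues along the curve.

The hardest step is to show that an extreme point has no slack on its principal curve.
AKS prove it by constructing feasible perturbations wherever there is slack, which takes six auxiliary lemmas and a further case analysis.
This paper reproves all three parts, their Theorems 1--4, under the same hypotheses and without using any of their lemmas.

The main simplification concerns extremality.
Call the product of a bidder's quantile and winning probability her \emph{canonical score}, as AKS do.
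Their extremality condition says that the highest canonical score is uniformly distributed, apart from an atom at zero.
In this form the condition is visibly preserved by limits.
Ironing shows that the reduced forms satisfying it have the entire feasible set as their closed convex hull.
By a classical theorem of Milman, a compact set that generates a compact convex set in this way contains all of its extreme points.
We therefore never examine a reduced form with slack.

The other two simplifications share one inequality.
A reduced form is feasible exactly when, for each hyperbola $uy=c$, the areas lying above it and below the bidders' graphs add up to at most the area of the unit square above it.
This replaces the auxiliary concave program in the original proof of feasibility.
Attaching multipliers to these inequalities makes the revenue problem separable across types, which replaces the control reformulation.

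\subsection{Relation to literature}

The theorems below are due to AKS, as are the principal curve and the transforms that define it.
What this paper adds is the proofs, whose antecedents are as follows.

\textit{Feasibility.}
The inequalities go back to \citet{border91}, with asymmetric versions in \citet{border07} and \citet{mierendorff}.
For finite type spaces, \citet{cai} reduced them to a one-parameter family by ranking types according to the discrete counterpart of the canonical score.
Our area test is a majorization condition, in the spirit of the stochastic dominance test of \citet{hartreny}.

\textit{Extremality.}
\citet{kms} treated symmetric reduced forms, and \citet{yangyang} treated two asymmetric bidders.
Beyond two bidders, the only earlier proof of the full characterization that we know is that of AKS.
Closest to our argument is \citet{mv}, who described the extreme points that are step functions and reached general reduced forms by approximation.
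Our convex hull lemma (Lemma \ref{lm:hull}) is in substance known from that work.
We prove it with Myerson's ironing and the support function method of \citet{gk}.
AKS also point out that score allocations give the exposed points, and that general theory shows only that these are dense among the extreme points.
The step we supply is that the reduced forms of score allocations form a closed set.
Three easier steps follow AKS and are identified where they occur.

\textit{Optimality.}
Dualizing a majorization constraint with a convex price function is a familiar device; see \citet{dm}.
Our multiplier is the one AKS use, written in different coordinates.
The gain comes from applying it directly to winning probabilities.

\subsection{Structure of the paper}

Section \ref{sec:setting} describes the model, Section \ref{sec:example} illustrates the main idea, and Section \ref{sec:prelim} fixes notation and states the outside results we use.
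Sections \ref{sec:feas}--\ref{sec:opt} treat feasibility (Theorem \ref{thm:feas}), extremality (Theorems \ref{thm:ext} and \ref{thm:score}), and optimality (Theorem \ref{thm:opt}), with the theorems numbered as in AKS.
Section \ref{sec:final} concludes, and Appendix \ref{sec:app} contains the complete proofs.

\section{Setting}
\label{sec:setting}

One good is offered to $n$ bidders.
Types are measured in quantiles, so $u_1,\ldots,u_n$ are independent and uniform on $[0,1]$.
An \textbf{allocation} is a measurable map $\bm z:[0,1]^n\to[0,1]^n$ with $\sum_i z_i\leq1$, and allocations that agree almost everywhere are identified.
It \textbf{induces} $\bm x=(x_1,\ldots,x_n)$ if $x_i(u_i)=\E[z_i\mid u_i]$ almost surely for each $i$.

Winning probabilities are required to be weakly increasing.
After a change on a null set, each then belongs to the set $\mathscr X$ of weakly increasing, right-continuous functions $x:[0,1]\to[0,1]$ with $x(1)=1$.
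A \textbf{reduced form} is an element of $\mathscr X^n$.
It is \textbf{feasible} if it satisfies Border's inequalities
\begin{align}
\label{eq:border}
B(\bm u):=\prod_{i=1}^n u_i+\sum_{i=1}^n\int_{u_i}^1x_i(v)\,dv\leq1\qquad\forall\bm u\in[0,1]^n.
\end{align}
A reduced form induced by an allocation is feasible, because a type above its cutoff can win only if some bidder has such a type.
The converse is Border's theorem, which we recover in Lemma \ref{lm:hull}.
We write $\mathscr B$ for the convex set of feasible reduced forms and call its extreme points \textbf{extremal}.
A feasible reduced form has \textbf{no exclusion} if the probability of sale, $B(\bm0)$, equals one.

A reduced form is \textbf{optimal} if it maximizes over $\mathscr B$ the revenue
\[
R(\bm x):=\sum_{i=1}^n\int_0^1H_i(x_i(u),u)\,du.
\]
Each $H_i$ is continuous on $[0,1]^2$.
The \textbf{marginal revenue} $\MR_i(y,u):=\partial H_i(y,u)/\partial y$ is continuous on $[0,1]^2$ and continuously differentiable in the interior.
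These properties follow from the standing assumptions of AKS.

\section{Illustrative example}
\label{sec:example}

Take two bidders and cut $[0,1]$ into $N$ equal cells, numbered $k=0,\ldots,N-1$.
Award the good to the bidder in the higher cell, and to bidder $2$ if the cells coincide.
In cell $k$, bidder $1$ wins with probability $k/N$ and bidder $2$ with probability $(k+1)/N$.
The products $u\,x_1(u)$ and $u\,x_2(u)$ therefore sweep the adjacent intervals
\[
\left[\frac{k^2}{N^2},\frac{k(k+1)}{N^2}\right)\quad\text{and}\quad\left[\frac{k(k+1)}{N^2},\frac{(k+1)^2}{N^2}\right).
\]
For $c$ in the first interval, the probability that both products are at most $c$ is $\frac{cN}{k}\cdot\frac kN=c$.
For $c$ in the second, it is $\frac{k+1}{N}\cdot\frac{cN}{k+1}=c$.
So the larger product is uniformly distributed, whatever $N$ is.

As $N$ grows, the reduced forms converge to $x_1(u)=x_2(u)=u$.
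The steps disappear, but the larger product, now $\max\{u_1^2,u_2^2\}$, is still uniform.
By contrast, if a fair coin decides the winner, the larger product has distribution function $\min\{4c^2,1\}$.
That reduced form is not extremal, since it averages the two rules that always select the same bidder.
The general proof follows this pattern: uniformity holds for finite priority rules and passes to their limits, and every extreme point is such a limit.

\section{Preliminaries and simplifications}
\label{sec:prelim}

Fix a reduced form $\bm x$.
Bidder $i$'s \textbf{canonical score} is $q_i(u):=u\,x_i(u)$.
For $c\in[0,1]$, set
\[
\psi_i(c):=\Prob\big(q_i(u_i)\leq c\big),\qquad
\Phi(c):=\prod_{i=1}^n\psi_i(c)=\Prob\Big(\max_iq_i(u_i)\leq c\Big).
\]
Since $q_i$ is weakly increasing, $q_i\leq c$ to the left of $\psi_i(c)$ and $q_i>c$ to the right.
Since $q_i(u)\leq u$, we have $\psi_i(c)\geq c$.
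Since $q_i$ is strictly increasing where it is positive, its distribution has no atom at a positive level, $\psi_i$ is continuous on $[0,1]$, and
\begin{align}
\label{eq:inverse}
\psi_i(q_i(u))=u\quad\text{whenever }q_i(u)>0.
\end{align}
The \textbf{principal curve} $\bm\nu$, the \textbf{$\delta$-transforms} $\delta_i$, and their sum $D$ are defined for $t\geq0$ by
\[
\nu_i(t):=\psi_i(e^{-t}),\qquad\delta_i(t):=-\ln\nu_i(t),\qquad D(t):=\sum_{i=1}^n\delta_i(t)=-\ln\Phi(e^{-t}).
\]

We regard $\mathscr X^n$ as a subset of the Hilbert space $L^2([0,1])^n$, with inner product $\langle\bm w,\bm x\rangle=\sum_i\int_0^1w_ix_i\,du$.
By Helly's selection theorem and dominated convergence, $\mathscr X^n$ is compact, and hence so is its closed subset $\mathscr B$.
Besides separation and weak compactness in Hilbert space, we need only the following textbook result \citep[Theorem 3.25]{rudin}.

\medskip
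\noindent\textbf{Milman's theorem.}
\textit{If a compact subset $S$ of a locally convex space has a compact closed convex hull, then every extreme point of that hull lies in $S$.}

\section{Feasibility}
\label{sec:feas}

For $c\in[0,1]$, define
\[
A_{\bm x}(c):=\sum_{i=1}^n\int_0^1\Big(x_i(u)-\frac cu\Big)^+du.
\]
This is the area above the hyperbola $uy=c$ and below the graph of $x_i$, summed over bidders.
The part of the unit square above the same hyperbola has area $1-c+c\ln c$.

\begin{theorem}
\label{thm:feas}
A reduced form $\bm x$ is feasible if and only if $B(\bm\nu(t))\leq1$ for all $t\geq0$, and if and only if
\begin{align}
\label{eq:area}
A_{\bm x}(c)\leq1-c+c\ln c\qquad\forall c\in(0,1].
\end{align}
Moreover, for every reduced form, each $\delta_i$ is weakly increasing and $1$-Lipschitz, and
\begin{align}
\label{eq:curve}
B(\bm\nu(t))=e^{-D(t)}+\int_0^te^{-\tau}D'(\tau)\,d\tau.
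\end{align}
\end{theorem}

The test \eqref{eq:area} is an addition to the original statement, and it is what shortens the proof.
Subtracting $c/v$ from each integrand in \eqref{eq:border} makes $\psi_i(c)$ the best cutoff for each bidder separately.
What remains depends only on the product of the cutoffs, and it is smallest when that product is $c$.

\section{Extremality}
\label{sec:ext}

\subsection{Extreme points and score allocations}

\begin{theorem}
\label{thm:ext}
For a feasible reduced form $\bm x$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\bm x$ is extremal;
\item[(b)] $B(\bm\nu(t))=1$ for all $t\geq0$;
\item[(c)] there is $T\in[0,\infty]$ such that $D(t)=\min\{t,T\}$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

The allocations behind these reduced forms are of the following kind.

\begin{definition}
Let $s_1,\ldots,s_n:[0,1]\to\mathbf R$ be weakly increasing and right-continuous, and suppose that a tie for a positive highest value of $s_i(u_i)$ has probability zero.
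The associated \textbf{score allocation} gives the good to the bidder with the highest $s_i(u_i)$ if that value is positive, and to nobody otherwise.
\end{definition}

\begin{theorem}
\label{thm:score}
A feasible reduced form is extremal if and only if some score allocation induces it.
An extremal reduced form is induced by exactly one allocation, the score allocation built from its canonical scores.
\end{theorem}

\subsection{The argument}

Putting $m=e^{-T}$ turns condition (c) into
\begin{align}
\label{eq:uniform}
\Phi(c)=\max\{c,m\}\quad\forall c\in[0,1],\quad\text{for some }m\in[0,1].
\end{align}
In words, the highest canonical score is distributed as a uniform variable whose values below $m$ have been moved to zero.
Let $\mathscr S$ be the set of reduced forms satisfying \eqref{eq:uniform}.

The proof rests on three facts about $\mathscr S$.
First, it contains the reduced form of every allocation with strictly increasing scores, by the probability integral transform.
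Second, it is closed, because \eqref{eq:uniform} is preserved under convergence in distribution.
Third, its closed convex hull is $\mathscr B$, because every linear objective with step weights is maximized by ironing the weights and breaking ties in a fixed order of bidders.
Milman's theorem then places every extreme point in $\mathscr S$.

\section{Optimality: the case of no exclusion}
\label{sec:opt}

\subsection{Main result}

For $0\leq a\leq t$, let $g_i(a,t):=\MR_i(e^{a-t},e^{-a})$.
At each $t>0$, consider the following system in $\delta_1^{\rm s}(t),\ldots,\delta_n^{\rm s}(t)\geq0$ and $p^{\rm s}(t)$:
\begin{align}
\label{eq:system}
g_i(\delta_i^{\rm s}(t),t)\leq p^{\rm s}(t)\ \text{ with equality if }\delta_i^{\rm s}(t)>0,\qquad\sum_{i=1}^n\delta_i^{\rm s}(t)=t.
\end{align}
Set $\delta_i^{\rm s}(0)=0$ and $p^{\rm s}(0)=\max_i\MR_i(1,1)$.
AKS call the environment \textbf{regular} if two conditions hold.
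\begin{itemize}
\item[(A)] For each $i$, $y\,\partial\MR_i/\partial y<u\,\partial\MR_i/\partial u$ on $(0,1)^2$.
\item[(B)] The function $p^{\rm s}$ is strictly decreasing, and each $\delta_i^{\rm s}$ is strictly increasing once it is positive.
\end{itemize}
Condition (A) makes $g_i(\cdot,t)$ strictly decreasing on $[0,t]$.
The system \eqref{eq:system} is then the first-order condition of a strictly concave problem on a simplex, so it has a unique solution.
The \textbf{equi-MR reduced form} $\bm x^{\rm s}$ is defined for $u\in(0,1]$ by
\[
x_i^{\rm s}(u):=\frac{e^{-t_i(u)}}{u},\qquad t_i(u):=\inf\{t\geq0:\delta_i^{\rm s}(t)\geq-\ln u\},
\]
with $\inf\emptyset=\infty$, and at $u=0$ by right continuity.

\begin{theorem}
\label{thm:opt}
In a regular environment with $p^{\rm s}\geq0$, the unique optimal reduced form is $\bm x^{\rm s}$.
It is extremal and has no exclusion.
For every $i$ and every $u_i\in(0,1)$,\footnote{The two endpoint types have probability zero, and their winning probabilities are set by the normalization in $\mathscr X$.}
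\begin{align}
\label{eq:fixed}
x_i^{\rm s}(u_i)=\Prob\Big(\MR_i(x_i^{\rm s}(u_i),u_i)\geq\MR_j(x_j^{\rm s}(u_j),u_j)\ \ \forall j\neq i\ \Big|\ u_i\Big),
\end{align}
and $x_i^{\rm s}(u_i)=0$ whenever $\MR_i(x_i^{\rm s}(u_i),u_i)\leq0$.
\end{theorem}

\subsection{Methodology behind Theorem \ref{thm:opt}}

Charge type $u$ the price $\pi(uy)$ for its $y$th unit of winning probability, where $\pi(r):=p^{\rm s}(-\ln r)$.
Regularity implies that marginal revenue exceeds this price exactly when $y<x_i^{\rm s}(u)$.
So $\bm x^{\rm s}$ maximizes revenue net of charges, one type at a time.
Because $\pi$ is nonnegative and increasing, the total charge is a nonnegative combination of the areas $A_{\bm x}(c)$.
By \eqref{eq:area}, no feasible reduced form has larger areas than $\bm x^{\rm s}$.
Thus $\bm x^{\rm s}$ maximizes both net revenue and the charge, and hence their sum.

\section{Final remarks}
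\label{sec:final}

The proof of Theorem \ref{thm:ext} also shows that the extreme points of $\mathscr B$ form a compact set.
Its brevity has one cost: for a reduced form with slack, it shows that a two-sided feasible perturbation exists without exhibiting one, as the original proof does.
We have not revisited the applications in AKS or their extensions to environments with exclusion (their Theorems 5 and 6).

\appendix
\section{Appendix}
\label{sec:app}

\subsection{Feasibility}

\begin{lemma}
\label{lm:sandwich}
Let $\bm x$ be a reduced form, $c\in(0,1]$, and $\bm u\in(0,1]^n$ with $\prod_iu_i=c$. Then
\[
B(\bm u)\leq A_{\bm x}(c)+c-c\ln c\leq B(\bm\psi(c)),
\]
and the second inequality is an equality if $\Phi(c)=c$.
\end{lemma}

\begin{proof}
For any $\bm v\in(0,1]^n$ with product $P=\prod_iv_i$,
\[
B(\bm v)=\sum_{i=1}^n\int_{v_i}^1\Big(x_i(u)-\frac cu\Big)du+\big(P-c\ln P\big).
\]
The sum is at most $A_{\bm x}(c)$, with equality at $\bm v=\bm\psi(c)$.
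The last bracket is at least $c-c\ln c$, with equality at $P=c$.
Now take $\bm v=\bm u$ and $\bm v=\bm\psi(c)$ in turn.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:feas}}

\begin{proof}
Feasibility implies $B(\bm\psi(c))\leq1$ for all $c\in(0,1]$.
By Lemma \ref{lm:sandwich}, this implies \eqref{eq:area}, which in turn implies $B\leq1$ on $(0,1]^n$ and, by continuity, on $[0,1]^n$.

Let $0<c'\leq c\leq1$.
If $q_i(u)\leq c$, then $q_i(uc'/c)\leq c'$ because $x_i$ is monotone.
Hence $(c'/c)\psi_i(c)\leq\psi_i(c')\leq\psi_i(c)$, which says that $\delta_i$ is weakly increasing and $1$-Lipschitz.
Finally, write $x_i(u)=u^{-1}\int_0^1\bm1\{q_i(u)>r\}\,dr$.
With $c=e^{-t}$, Fubini's theorem and integration by parts give
\begin{align*}
\int_{\psi_i(c)}^1x_i(u)\,du&=-\int_0^1\ln\psi_i(\max\{c,r\})\,dr\\
&=e^{-t}\delta_i(t)+\int_0^te^{-\tau}\delta_i(\tau)\,d\tau=\int_0^te^{-\tau}\delta_i'(\tau)\,d\tau.
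\end{align*}
Summing over $i$ and adding $\Phi(c)=e^{-D(t)}$ yields \eqref{eq:curve}.
\end{proof}

\subsection{Extremality}

\subsubsection{Preliminaries}

\begin{lemma}
\label{lm:S}
The set $\mathscr S$ has the following properties.
\begin{enumerate}
\item[(1)] A score allocation with strictly increasing scores induces an element of $\mathscr S$.
\item[(2)] $\mathscr S$ is closed.
\item[(3)] Each $\bm x\in\mathscr S$ is induced by the score allocation built from its canonical scores, which sells the good with probability $1-m$. In particular, $\mathscr S\subseteq\mathscr B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Claim (1).}
The distribution function $G_i$ of $s_i(u_i)$ is continuous, and $G_i(s_i(u))=u$.
The highest score $M=\max_is_i(u_i)$ has the continuous distribution function $G=\prod_iG_i$.
Type $u$ of bidder $i$ wins with probability $\bm1\{s_i(u)>0\}\prod_{j\neq i}G_j(s_i(u))$, which is weakly increasing in $u$.
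Multiplying by $u=G_i(s_i(u))$ gives, almost everywhere,
\[
q_i(u)=h(s_i(u)),\qquad\text{where }h(r):=G(r)\bm1\{r>0\}.
\]
The function $h$ is weakly increasing and common to all bidders, so $\max_iq_i(u_i)=h(M)$ almost surely.
Now $G(M)$ is uniform on $[0,1]$, and the events $\{M\leq0\}$ and $\{G(M)\leq G(0)\}$ agree up to a null set.
Hence \eqref{eq:uniform} holds with $m=G(0)$.

\textit{Claim (2).}
Let $\bm x^k\in\mathscr S$ have thresholds $m_k$ and converge to $\bm x\in\mathscr X^n$.
Pass to a subsequence with $m_k\to m$.
The highest canonical score of $\bm x^k$ converges to that of $\bm x$ in $L^2([0,1]^n)$, hence in distribution.
As $\Phi$ is continuous on $[0,1]$, we get $\Phi(c)=\lim_k\max\{c,m_k\}=\max\{c,m\}$ on $(0,1)$, and then on $[0,1]$.

\textit{Claim (3).}
This computation follows AKS.
Canonical scores are independent and have no atoms at positive levels, so they define a score allocation.
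It leaves the good unsold with probability $\Phi(0)=m$.
If $m>0$, the positive, weakly increasing functions $\psi_i$ have a constant product on $[0,m]$, so each is constant there.
Thus, for almost every $u$, either $q_i(u)=0$ or $q_i(u)>m$.
In the first case, type $u$ never wins and $x_i(u)=0$.
In the second, put $c=q_i(u)$.
By \eqref{eq:inverse}, type $u$ wins with probability
\begin{align}
\label{eq:win}
\prod_{j\neq i}\psi_j(c)=\frac{\Phi(c)}{\psi_i(c)}=\frac cu=x_i(u),
\end{align}
as required.
\end{proof}

\begin{lemma}
\label{lm:hull}
The closed convex hull of $\mathscr S$ is $\mathscr B$.
Moreover, every feasible reduced form is induced by an allocation.
\end{lemma}

\begin{proof}
\textit{Step 1.}
We show that, if $w_1,\ldots,w_n$ are step functions with finitely many steps, then some $\bm x\in\mathscr S$ maximizes $\langle\bm w,\cdot\rangle$ on $\mathscr B$.

Let $\overline W_i$ be the least concave majorant of $W_i(v):=\int_v^1w_i\,du$ on $[0,1]$.
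It is piecewise affine and agrees with $W_i$ at $0$, at $1$, and at its own kinks.
So $\overline W_i(v)=\int_v^1\overline w_i\,du$ for a weakly increasing, right-continuous step function $\overline w_i$, and $w_i$ and $\overline w_i$ have the same integral over each step of $\overline w_i$.
Every $y_i\in\mathscr X$ is a mixture of indicators $\bm1_{[v,1]}$, and $W_i\leq\overline W_i$.
Therefore
\begin{align}
\label{eq:iron}
\langle\bm w,\bm y\rangle\leq\langle\overline{\bm w},\bm y\rangle\qquad\forall\bm y\in\mathscr X^n,
\end{align}
with equality if each $y_i$ is almost everywhere constant on each step of $\overline w_i$.

For $r\geq0$, the set $\{\overline w_i>r\}$ is the part of $[0,1]$ above the cutoff $v_i(r):=\Prob(\overline w_i(u_i)\leq r)$, up to a null set.
For $\bm y\in\mathscr B$, inequality \eqref{eq:border} at these cutoffs gives
\begin{align}
\label{eq:layer}
\langle\overline{\bm w},\bm y\rangle
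\leq\int_0^\infty\sum_{i=1}^n\int_{v_i(r)}^1y_i\,du\,dr
\leq\int_0^\infty\Big(1-\prod_{i=1}^nv_i(r)\Big)dr
=\E\Big[\max_i\overline w_i(u_i)^+\Big].
\end{align}

Now take the strictly increasing scores $s_i(u):=\overline w_i(u)+\varepsilon(2i+u)$ with $\varepsilon>0$.
Choose $(2n+1)\varepsilon$ smaller than every gap in the finite set formed by $0$ and the values of $\overline w_1,\ldots,\overline w_n$.
The good then goes to a bidder with the highest $\overline w_i(u_i)$ if this value is nonnegative, ties being resolved in favor of the larger index, and it is unsold otherwise.
The induced reduced form $\bm x$ lies in $\mathscr S$ by Lemma \ref{lm:S}(1), and it attains the bound in \eqref{eq:layer}.
Whether $i$ wins depends on $u_i$ only through $\overline w_i(u_i)$, so $\bm x$ also gives equality in \eqref{eq:iron}.
Hence $\langle\bm w,\bm y\rangle\leq\langle\bm w,\bm x\rangle$ for all $\bm y\in\mathscr B$.

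\textit{Step 2.}
By Lemma \ref{lm:S}(3), the closed convex hull of $\mathscr S$ is contained in $\mathscr B$.
If it missed some $\bm y\in\mathscr B$, separation would give $\bm w\in L^2([0,1])^n$ with $\langle\bm w,\bm y\rangle>\sup_{\bm x\in\mathscr S}\langle\bm w,\bm x\rangle$.
Since $\mathscr B$ is bounded and step functions are dense in $L^2$, we could take each $w_i$ to be a step function, contradicting Step 1.

Finally, allocations form a convex, weakly compact subset of $L^2([0,1]^n)^n$, and the map to winning probabilities is linear and continuous.
Its image is thus convex and closed.
The image contains $\mathscr S$ by Lemma \ref{lm:S}(3), so it contains $\mathscr B$.
\end{proof}

\subsubsection{Proofs of Theorems \ref{thm:ext} and \ref{thm:score}}

\begin{proof}
Recall that (c) means $\bm x\in\mathscr S$.
Steps 2 and 3 below follow AKS.

\textit{Step 1.}
By Lemmas \ref{lm:S} and \ref{lm:hull}, $\mathscr S$ is a closed subset of the compact set $\mathscr B$, and $\mathscr B$ is its closed convex hull.
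Milman's theorem shows that every extremal $\bm x$ lies in $\mathscr S$, so (a) implies (c).
By Lemma \ref{lm:S}(3), (c) implies that $\bm x$ is induced by the score allocation built from its canonical scores.

\textit{Step 2.}
Suppose that $\bm x$ is induced by a score allocation $\bm z$ with scores $\bm s$.
Let $w_i=s_i$ where $s_i>0$ and $w_i=-1$ elsewhere.
At almost every profile, $\bm z(\bm u)$ is the only maximizer of $\sum_iw_i(u_i)\zeta_i$ over $\bm\zeta\geq\bm0$ with $\sum_i\zeta_i\leq1$.
So, if an allocation $\bm z'\neq\bm z$ induces $\bm x'$, then
\[
\langle\bm w,\bm x'\rangle=\E\Big[\sum_iw_i(u_i)z_i'\Big]<\E\Big[\sum_iw_i(u_i)z_i\Big]=\langle\bm w,\bm x\rangle.
\]
In particular, no allocation other than $\bm z$ induces $\bm x$.
By the last claim of Lemma \ref{lm:hull}, $\bm x$ is also the only maximizer of $\langle\bm w,\cdot\rangle$ on $\mathscr B$, so it is extremal.
Together with Step 1, this proves Theorem \ref{thm:score} and the equivalence of (a) and (c).

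\textit{Step 3.}
By \eqref{eq:curve}, the absolutely continuous function $B(\bm\nu(t))$ starts at $1$ and has derivative $D'(t)\big(e^{-t}-e^{-D(t)}\big)$ almost everywhere.
So (b) holds if and only if $D'=0$ almost everywhere on the open set $O:=\{t>0:D(t)\neq t\}$.
This is true under (c).
Conversely, if it is true, then $D=D(\alpha)=\alpha$ on each component $(\alpha,\beta)$ of $O$.
A finite $\beta$ would give $\beta=D(\beta)=\alpha$, which is impossible.
Hence $O$ is empty or equals some $(T,\infty)$, and (c) follows.
\end{proof}

\subsection{Optimality}

\subsubsection{Proof of Theorem \ref{thm:opt}}

\begin{proof}
\textit{Step 1.}
We first check that $\bm x^{\rm s}\in\mathscr S$.
The functions $\delta_i^{\rm s}$ are weakly increasing and sum to $t$, so each is $1$-Lipschitz.
When $t_i(u)$ is finite, $x_i^{\rm s}(u)=e^{\delta_i^{\rm s}(t)-t}$ at $t=t_i(u)$.
It follows that $x_i^{\rm s}$ is weakly increasing, with values in $[0,1]$ and $x_i^{\rm s}(1)=1$.
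For $u\in(0,1)$ and $t\geq0$, Condition (B) gives $\sgn(t-t_i(u))=\sgn(\delta_i^{\rm s}(t)+\ln u)$, that is,
\begin{align}
\label{eq:sign1}
\sgn\big(u\,x_i^{\rm s}(u)-e^{-t}\big)=\sgn\big(\delta_i^{\rm s}(t)+\ln u\big).
\end{align}
The strict upper and lower level sets of $u\,x_i^{\rm s}(u)$ in $(0,1)$ are therefore open, so $x_i^{\rm s}$ is continuous there and belongs to $\mathscr X$.
From now on, $q_i$, $\psi_i$, and $\Phi$ refer to $\bm x^{\rm s}$.
By \eqref{eq:sign1}, $\psi_i(e^{-t})=e^{-\delta_i^{\rm s}(t)}$, so $\Phi(c)=c$.
By Lemma \ref{lm:S}(3) and Theorem \ref{thm:ext}, $\bm x^{\rm s}$ is feasible, extremal, and has no exclusion.
Lemma \ref{lm:sandwich} and Theorem \ref{thm:ext}(b) show that it satisfies \eqref{eq:area} with equality.
Since also $A_{\bm x^{\rm s}}(0)=1$,
\begin{align}
\label{eq:maxarea}
A_{\bm x}(c)\leq A_{\bm x^{\rm s}}(c)\qquad\forall\bm x\in\mathscr B,\ \forall c\in[0,1].
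\end{align}

\textit{Step 2.}
Let $\pi(r):=p^{\rm s}(-\ln r)$ for $r\in(0,1]$.
We claim that
\begin{align}
\label{eq:sign2}
\sgn\big(\MR_i(y,u)-\pi(uy)\big)=\sgn\big(x_i^{\rm s}(u)-y\big)\qquad\forall u\in(0,1),\ \forall y\in(0,1].
\end{align}
Put $a=-\ln u>0$ and $t=-\ln(uy)\geq a$.
The left side is the sign of $g_i(a,t)-p^{\rm s}(t)$.
By \eqref{eq:sign1}, the right side is the sign of $\delta_i^{\rm s}(t)-a$.
If $\delta_i^{\rm s}(t)\geq a$, then $p^{\rm s}(t)=g_i(\delta_i^{\rm s}(t),t)$ by \eqref{eq:system}, and the signs agree because $g_i(\cdot,t)$ is strictly decreasing.
If $\delta_i^{\rm s}(t)<a$, then $g_i(a,t)<g_i(\delta_i^{\rm s}(t),t)\leq p^{\rm s}(t)$, and both signs are negative.

\textit{Step 3.}
Since $p^{\rm s}(t)=\max_ig_i(\delta_i^{\rm s}(t),t)$, the function $\pi$ is bounded and continuous.
It is also nonnegative and increasing, so $\pi(r)=\lambda([0,r))$ for a finite nonnegative measure $\lambda$ on $[0,1)$.
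By Fubini's theorem,
\[
C(\bm x):=\sum_{i=1}^n\int_0^1\int_0^{x_i(u)}\pi(uy)\,dy\,du=\int_{[0,1)}A_{\bm x}(c)\,d\lambda(c).
\]
By \eqref{eq:maxarea}, $C(\bm x)\leq C(\bm x^{\rm s})$ on $\mathscr B$.
By \eqref{eq:sign2}, for each $u\in(0,1)$, the function $\xi\mapsto H_i(\xi,u)-\int_0^\xi\pi(uy)\,dy$ has $x_i^{\rm s}(u)$ as its only maximizer on $[0,1]$.
Integrating over $u$ and summing over $i$ gives $R(\bm x)-C(\bm x)<R(\bm x^{\rm s})-C(\bm x^{\rm s})$ for every $\bm x\neq\bm x^{\rm s}$.
Adding the two inequalities shows that $\bm x^{\rm s}$ is the unique optimum.

\textit{Step 4.}
For $u\in(0,1)$, write $\mu_i(u):=\MR_i(x_i^{\rm s}(u),u)$.
If $x_i^{\rm s}(u)>0$, then \eqref{eq:sign2} gives $\mu_i(u)=\pi(q_i(u))>\pi(0+)\geq0$, since $\pi$ is strictly increasing.
This proves the last claim of the theorem.
If $x_i^{\rm s}(u)=0$, letting $y\downarrow0$ in \eqref{eq:sign2} gives $\mu_i(u)\leq\pi(0+)$.

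A type $u$ with $c=q_i(u)>0$ therefore has $\mu_i(u)\geq\mu_j(u_j)$ exactly when $q_j(u_j)\leq c$.
For such a type, \eqref{eq:fixed} is the identity \eqref{eq:win}.
If instead $q_i(u)=0$, then $\psi_i(0)\geq u>0$, so $\Phi(0)=0$ forces $\psi_j(0)=0$ for some $j\neq i$.
Almost surely $\mu_j(u_j)>\pi(0+)\geq\mu_i(u)$, and both sides of \eqref{eq:fixed} vanish.
\end{proof}

\end{document}
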